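\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\widetilde{\mathcal W}}
\newcommand{\cut}[1]{\Vert #1\Vert_{\square}}
\newcommand{\dcut}{\delta_{\square}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Exchangeable Markov Processes on Graphs]
{Exchangeable Markov Processes on Graphs with Diffusive Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
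The graph limit of an exchangeable Markov process with cadlag paths has been
thought to have locally bounded variation, which would exclude diffusions. We
show that, on the contrary, such processes reproduce every cadlag Markov
process in graphon space, exactly and up to any prescribed order of subgraph
densities, once an arbitrarily small fraction of auxiliary vertices is added.
In particular, the limit can be a Feller diffusion whose edge density is a
reflecting Brownian motion. There is an obstruction, but it comes from time
reversal: a continuous observable of the limit that is a semimartingale in both
directions of time has bounded variation. Hence no nonconstant reversible
Feller diffusion occurs. We also give a de Finetti-type characterization of
these processes, in which bounded variation is the exact condition on the
connection probability of each pair of vertices.
\end{abstract}

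\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns Markov processes on the space of graphs with vertex set
$\N$ whose laws do not depend on the labeling of the vertices, and in which each
edge flips only finitely often in bounded time. No Feller property is assumed.
The corresponding processes on colorings of $\N$ were investigated by Crane and
Lalley \cite{CL}. They showed that the coordinates are conditionally independent,
time-inhomogeneous Markov chains, and used this description to relate the cadlag
property to bounded variation of the color frequencies. Crane carried the program
over to graphs, where the graph limit takes the place of the frequencies. He
classified the Feller processes in \cite{Crane17}, and one of the main theorems
of \cite{Crane16} asserts that, even without the Feller property, the graph limit
has locally bounded variation; see also \cite{Nam}. \v Cern\'y and Klimovsky
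\cite{CK} confirmed that the limit is a cadlag Markov process, but showed by
example that finite subgraphs need not be conditionally Markov, contrary to
another claim in \cite{Crane16}. The bounded variation statement has remained in
use. Athreya, den Hollander and R\"ollin \cite{ADR} concluded from it that
exchangeable Markov processes yield only jumps and deterministic flows, and they
built their graphon-valued diffusions by other means.

Our aim is to settle whether, and how, diffusion can arise from exchangeable
Markov dynamics. It can, and in great generality. Theorem~\ref{thm:universal}
shows that for any cadlag Markov process in graphon space and any $m$, there is an
exchangeable Markov process with cadlag paths that follows it exactly in all
connected subgraph densities of order at most $m$. The price is an explicit affine
correction, which can be made arbitrarily small and cannot in general be omitted.
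In particular, the bounded variation theorem of \cite{Crane16} is false.
Theorem~\ref{thm:reversal} identifies a restriction that does hold: a continuous
observable of the limit can have a martingale part in one direction of time only
by failing to be a semimartingale in the other. Thus the Wright--Fisher graphon
diffusion of \cite{ADR} can be realized to every finite order, but not exactly.
Theorems~\ref{thm:structure} and~\ref{thm:bv} supply the correct analogues for
graphs of the representation in \cite{CL} and of its bounded variation criterion
for two colors.

The source of the diffusion is memory. A rough path is the sum of a rapidly
convergent series of paths of bounded variation, each computed from the past by a
hysteresis operator. We assign each term of the series to its own small community
of vertices. A given edge takes part in at most one term, so it flips finitely
often, although the mean number of flips is infinite. The states of the hysteresis
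operators can be read from the current graph, and this keeps the process Markov.

Several of our tools are borrowed. The hysteresis operator is the classical play
operator \cite{KP}. The independence of connected subgraph densities is due to
Erd\H os, Lov\'asz and Spencer \cite{ELS}. The use of a reservoir of extra
vertices comes from the proofs of the Aldous--Hoover theorem \cite{Aldous,Kal},
and the repeated Cauchy--Schwarz argument from the theory of quasirandomness
\cite{CGW}. The comparison of forward and backward stochastic integrals goes back
to \cite{LZ,FPS}. From \cite{CL} we take the two-color bounded variation argument
and the idea of moving the least possible mass; both are proved here in the form
needed.

Section~\ref{sec:results} contains the definitions, the main results and some
examples. Section~\ref{sec:structure} describes the conditional law of the edges,
and Section~\ref{sec:limit} treats the graph limit process.
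Section~\ref{sec:bv} deals with bounded variation. The construction behind
Theorem~\ref{thm:universal} occupies Section~\ref{sec:construction}, and time
reversal is the subject of Section~\ref{sec:reversal}.

\medskip\noindent\textbf{Notation.}
Subscripts on processes denote time, and superscripts denote vertices or pairs of
vertices. We write $X_{\le t}$, $X_{\ge t}$ and $X_{[s,t]}$ for parts of a path,
and $X|_B$ for the restriction to a vertex set $B$. A finite simple graph $F$ has
$v(F)$ vertices and $e(F)$ edges. The set of isomorphism classes of connected
graphs with $2\le v(F)\le m$ is $\cC_m$. ``Function of'' means almost surely equal
to a Borel function of.

\section{Main Results}\label{sec:results}

\subsection{Exchangeability and graph limits}
Let $\cG=\{0,1\}^{\binom{\N}{2}}$, with the product topology. A path in $\cG$ is
cadlag precisely when each edge is right-continuous and flips finitely often on
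bounded intervals. Permutations of $\N$ are understood to move finitely many
points.

\begin{defn}
A cadlag process $X=(X_t)_{t\ge0}$ in $\cG$ is \emph{exchangeable} if its law is
invariant under permutations of the vertices. It is \emph{Markov} if $X_{\le t}$
and $X_{\ge t}$ are conditionally independent given $X_t$, for every $t$. It is
\emph{homogeneous} if there is a Borel family of path laws $(\PP_x)_{x\in\cG}$,
commuting with permutations, such that for every $s$ the conditional law of
$(X_{s+t})_{t\ge0}$ given $X_{\le s}$ is $\PP_{X_s}$. The same terms apply to
processes in $[0,1]^{\binom{\N}{2}}$.
\end{defn}

A homogeneous exchangeable Markov process thus has an exchangeable initial state
and a permutation-invariant transition kernel, as in \cite{CL,Crane16}. The
processes in Theorem~\ref{thm:universal} are homogeneous, while our necessary
conditions do not require homogeneity.

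We recall some facts from \cite{Lovasz}. A \emph{graphon} is a symmetric Borel
function $U:[0,1]^2\to[0,1]$. Its subgraph densities are
\[
 \rho_F(U)=\int\prod_{ij\in F}U(\theta_i,\theta_j)\,d\theta_1\cdots d\theta_{v(F)},
\]
where the product is over the edges of $F$. With
$\cut{U}=\sup_{A,B}|\int_{A\times B}U|$, the counting lemma states that
\begin{equation}\label{eq:counting}
 |\rho_F(U)-\rho_F(U')|\le e(F)\,\cut{U-U'}.
\end{equation}
Graphons with the same densities form a class $[U]$. The cut distance $\dcut$,
obtained by minimizing $\cut{U-U'}$ over representatives, makes the set $\cW$ of
classes a compact metric space, in which convergence means convergence of all
densities. If the subgraph densities of $x|_{[n]}$ converge, their limits are the
densities of a class $\pi(x)$, the \emph{graph limit} of $x\in\cG$. For other $x$
we give $\pi(x)$ a fixed value.

Let $\theta_1,\theta_2,\dots$ be i.i.d.\ uniform on $[0,1]$. Joining each pair
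$ij$ independently with probability $U(\theta_i,\theta_j)$ gives the
\emph{$U$-random graph}. Its law depends only on $[U]$, and its limit is almost
surely $[U]$. A random array is a \emph{graphon array} if it has the law of
$(U(\theta_i,\theta_j))_{ij}$ for some random graphon $U$ independent of the
$\theta_i$. Its subgraph densities converge to those of $[U]$, which we call its
limit.

If $X$ is exchangeable and cadlag, then $Y_t=\pi(X_t)$ exists for all $t$
simultaneously and is cadlag, and $Y$ is Markov when $X$ is \cite{Crane16,CK}.
We reprove this in Section~\ref{sec:limit}. We call $Y$ the \emph{limit} of $X$.

\subsection{Failure of bounded variation}
By a \emph{Feller diffusion} we mean a Feller process with continuous paths on a
compact metric space.

\begin{thm}\label{thm:universal}
Fix $m\ge2$ and $0<\varepsilon<1$. There are constants
$c_F\in[0,\varepsilon^{v(F)}]$, $F\in\cC_m$, with the following property. Let $Z$
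be a time-homogeneous cadlag Markov process in a compact metric space $E$, let
$h:E\to\cW$ be continuous, and put $W_t=h(Z_t)$. Then, on an extension of the
probability space, there is a homogeneous exchangeable Markov process $X$ in $\cG$
with cadlag paths whose limit $Y$ satisfies the following almost surely.
\begin{enumerate}
\item[(i)] For all $F\in\cC_m$ and all $t\ge0$,
\[
 \rho_F(Y_t)=(1-\varepsilon)^{v(F)}\rho_F(W_t)+c_F .
\]
\item[(ii)] For every connected $F$ with $v(F)>m$, the path $\rho_F(Y_t)$ has
locally bounded variation.
\item[(iii)] $Y$ is adapted to $Z$, and $Z_t$ is a fixed continuous function of
$Y_t$.
\end{enumerate}
If $Z$ is a Feller diffusion and $h(z)=[\Phi(z)]$, where $\Phi$ is a map into
graphons that is continuous for the cut norm, then $Y$ can be taken to be a Feller
diffusion on a compact subset of $\cW$.
\end{thm}

The choice $Z=W$ covers every time-homogeneous cadlag Markov process in $\cW$. The
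right side of (i) is the density that results when a fraction $\varepsilon$ of
auxiliary vertices, with constant densities, is placed beside $W_t$. By compactness
of $\cW$, taking $m$ large and $\varepsilon$ small makes
$\sup_t\dcut(Y_t,W_t)$ as small as we wish.

\begin{rmk}
Conclusions (i) and (ii) can be achieved for \emph{every} cadlag process $W$ in
$\cW$, Markov or not. Indeed $Z_t=(W_t,t,W_{t\wedge\cdot})$ is a time-homogeneous
cadlag Markov process, and its last two coordinates lie in a Polish space, which
embeds in the Hilbert cube.
\end{rmk}

\begin{cor}\label{cor:bm}
There is a homogeneous exchangeable Markov process with cadlag paths whose limit
is a Feller diffusion, whose subgraph densities are all continuous
semimartingales, and whose edge density is a reflecting Brownian motion on
$[\frac14,\frac34]$.
\end{cor}

\begin{proof}
Take $m=2$ and $\varepsilon=1/10$. Let $Z$ be the reflecting Brownian motion, and
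let $\Phi(z)$ be the constant graphon $(z-c_{K_2})/(1-\varepsilon)^2$. By (i) the
edge density is $Z$. By (ii) the other connected densities have locally bounded
variation, and densities multiply over components.
\end{proof}

Bounded variation in the sense of \cite{Crane16} entails bounded variation of the
edge density, so Corollary~\ref{cor:bm} is a counterexample to that theorem.

\subsection{The direction of time}
Fix $0\le S<T$. We call a process $(\zeta_t)_{S\le t\le T}$ a \emph{two-sided
semimartingale for $Y$} if it is a semimartingale for the filtration generated by
$(Y_{S+u})_{0\le u\le T-S}$, and $(\zeta_{T-u})$ is a semimartingale for the
filtration generated by $(Y_{T-u})_{0\le u\le T-S}$. Filtrations are augmented in
the usual way.

\begin{thm}\label{thm:reversal}
Let $Y$ be the limit of an exchangeable Markov process with cadlag paths, and let
$f:\cW\to\R$ be continuous. If $f(Y_t)$ is a continuous two-sided semimartingale
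for $Y$ on $[S,T]$, then it has bounded variation on $[S,T]$ almost surely. The
same implication holds under any probability measure whose density with respect to
the original one is a function of $Y_{[S,T]}$.
\end{thm}

Corollary~\ref{cor:bm} shows that one direction of time is not enough.

\begin{cor}\label{cor:reversible}
If a stationary, reversible Feller diffusion on a compact subset of $\cW$ is the
limit of an exchangeable Markov process with cadlag paths, then it is almost surely
constant in time.
\end{cor}

\begin{example}
Let $y$ be the Wright--Fisher diffusion $dy=\sqrt{y(1-y)}\,dB$, started in
$(0,1)$. Let $\Phi(y)$ consist of two disjoint cliques of masses $y$ and $1-y$.
This is the first example in \cite{ADR}. By Theorem~\ref{thm:universal}, it is
reproduced to every finite order by a Feller diffusion that is the limit of an
exchangeable Markov process.

Yet $[\Phi(y_t)]$ is not itself such a limit. Fix $0<S<T$, and condition on the
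event that $y$ stays in $[\frac14,\frac34]$ during $[S,T]$. This event has
positive probability and is determined by $[\Phi(y)]$. The variable $y_S$ has a
density on $(0,1)$. So by Girsanov's theorem the conditioned law on $[S,T]$ is
absolutely continuous with respect to that of a stationary Wright--Fisher
diffusion with mutation, which is reversible. Hence the edge density
$y^2+(1-y)^2$ is a two-sided semimartingale for $y$. By Stricker's theorem
\cite{Protter} it is also one for the smaller filtrations of $[\Phi(y)]$. Its
quadratic variation is not zero, so Theorem~\ref{thm:reversal} excludes it.
\end{example}

\subsection{Edge chains and connection probabilities}
Let $X$ be exchangeable and cadlag. Denote by $\Lambda^{ij}$ the conditional law
of the path $X^{ij}$ given the paths of all the other edges, and define the
\emph{connection probabilities}
\[
 P^{ij}_t=\Lambda^{ij}\{x:x_t=1\}.
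\]
These are cadlag in $t$. We write $\Lambda=(\Lambda^{ij})$, and
$\Lambda_{\le t}$, $\Lambda_{\ge t}$ for the arrays of laws restricted to $[0,t]$
and $[t,\infty)$.

\begin{thm}\label{thm:structure}
Let $X$ be an exchangeable process in $\cG$ with cadlag paths. Given $\Lambda$, the
edge paths are independent with laws $\Lambda^{ij}$. Each $P_t$ is a function of
$X_t$, and is a graphon array with limit $Y_t$. The process $X$ is Markov if and
only if
\begin{enumerate}
\item[(a)] almost surely, each $\Lambda^{ij}$ is the law of a time-inhomogeneous
Markov chain on $\{0,1\}$; and
\item[(b)] for each $t$, the arrays $\Lambda_{\le t}$ and $\Lambda_{\ge t}$ are
conditionally independent given $P_t$.
\end{enumerate}
In that case $P$ is Markov. Moreover, on an extension of the probability space there
are cadlag processes $G,V^1,V^2,\dots$ in the Cantor space such that $G$ is Markov;
given $G$, the $V^i$ are i.i.d., and for each $s<t$ the conditional law of $V^i_t$
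given $G$ and $V^i_{\le s}$ is a function of $(G_s,G_t,V^i_s)$; and given $G$ and
all the $V^i$, the edges are independent with laws $\Lambda^{ij}$, where
$\Lambda^{ij}$ is a function of $(G,V^i,V^j)$.
\end{thm}

So there is a Markov environment, the vertices are independent Markov processes in
that environment, and the edges are independent Markov chains given the vertices.
In the counterexample of \cite[Section 4]{CK}, the edges become Markov after
conditioning on hidden vertex types. Theorem~\ref{thm:structure} shows that this
always happens. The next theorem locates the bounded variation property.

\begin{thm}\label{thm:bv}
If $X$ is an exchangeable Markov process with cadlag paths, then almost surely
every $P^{ij}$ has locally bounded variation. Conversely, let $P$ be an exchangeable
Markov process of graphon arrays whose entries are cadlag and of locally bounded
variation. Then $P$ is the process of connection probabilities of an exchangeable
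Markov process $X$ with cadlag paths, and $X$ is homogeneous if $P$ is.
\end{thm}

The possible limit processes are therefore exactly the limits of such processes
$P$. We do not claim a criterion expressed in terms of $Y$ alone.

\begin{example}
Let $p_t$ be a cadlag Markov process in $[0,1]$. By Theorem~\ref{thm:bv}, the
constant graphons $p_t$ form the limit of an exchangeable Markov process with
cadlag paths if and only if $p$ has locally bounded variation. A constant graphon
is determined by its densities of the edge and the $4$-cycle \cite{CGW}. Hence, for
$m\ge4$, Theorem~\ref{thm:universal} would be false with $\varepsilon=0$.
\end{example}

\section{The Conditional Law of the Edges}\label{sec:structure}

An \emph{array} on a countably infinite vertex set $\mathbb V$ is a family
$A=(A^I)$ of random elements of Polish spaces, indexed by the subsets
$I\subset\mathbb V$ with $|I|\le2$. Entries with $|I|<2$ may be trivial. If $A$ is
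exchangeable, its law is also preserved by injections of $\mathbb V$. A
\emph{reduction} of $A$ is an array $C^I=c_{|I|}(A^I)$, where $c_0,c_1,c_2$ are
Borel maps.

\begin{lem}\label{lem:key}
Let $C$ be a reduction of an exchangeable array $A$. Let $J\subset\mathbb V$ have
one or two points, and let $R$ be an infinite set disjoint from $J$. For every
bounded function $\varphi$ of $C|_{R\cup J}$,
\[
 \EE[\varphi\mid A^I: I\not\supset J]
 =\EE[\varphi\mid C^I: I\not\supset J,\ I\subset R\cup J].
\]
\end{lem}

\begin{proof}
We may assume that $\varphi$ depends only on $C|_{R_0\cup J}$ for a finite
$R_0\subset R$. Shrinking $R$ then strengthens the assertion, so we may also assume
that infinitely many vertices lie outside $R$. Let $\psi$ be the right side, and
let $\mathcal B=\sigma(C^I:I\not\supset J)$. A bijection from $\mathbb V$ to
$R\cup J$ that fixes $R_0\cup J$ pointwise shows that $\psi$ and
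$\EE[\varphi\mid\mathcal B]$ have the same $L^2$ norm. The $\sigma$-algebras are
nested, so these two variables are equal. Thus $u=\varphi-\psi$ is a bounded
function of $C|_{R\cup J}$ that is orthogonal to $\mathcal B$.

Suppose that $f$ and $H$ are bounded functions of $A$ that together leave
infinitely many vertices unused, that $|f|\le1$, and that $f$ does not use the
vertex $j$. Let $H_l$ be $H$ with $j$ replaced by an unused vertex $l$. By
exchangeability, $\EE[fH]$ is unchanged when $H$ is replaced by an average of $n$
such copies. Apply Cauchy--Schwarz and let $n\to\infty$ to get
\begin{equation}\label{eq:cs}
 (\EE[fH])^2\le \EE[HH_l].
\end{equation}

If $J=\{j\}$, take $H=u$, and let $f$ depend on finitely many entries not involving
$j$. Since $u_l$ is $\mathcal B$-measurable, \eqref{eq:cs} gives $\EE[fu]=0$, as
required.

If $J=\{i,j\}$, it suffices to show that $\EE[fgu]=0$, where $f,g$ are bounded by
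$1$ and depend on finitely many entries, $f$ does not use $i$, and $g$ does not use
$j$. Apply \eqref{eq:cs} first at $i$, which removes $f$. Then apply it at $j$,
which removes the two copies of $g$. This gives
\[
 (\EE[fgu])^4\le\EE[u_{ij}\,u_{i'j}\,u_{ij'}\,u_{i'j'}],
\]
where the subscripts show the vertices that stand in place of $i$ and $j$. The last
three factors are $\mathcal B$-measurable and $u_{ij}=u$, so the right side is zero.
\end{proof}

\begin{cor}\label{cor:restriction}
The restriction of an exchangeable Markov process $X$ to an infinite vertex set $B$
is Markov.
\end{cor}

\begin{proof}
Let $A$ be the array of edge paths and let $C=X_t$. Let $\varphi$ be a bounded
function of $C|_{B\cup L}$, where $L$ is finite and disjoint from $B$. Removing the
points of $L$ one at a time by Lemma~\ref{lem:key} shows that
$\EE[\varphi\mid A|_B]$ is a function of $C|_B$. So $X_t$ and the path $X|_B$ are
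conditionally independent given $X_t|_B$. For a bounded function $H$ of the future
of $X|_B$, it follows that
$\EE[H\mid X_{\le t}]=\EE[H\mid X_t]=\EE[H\mid X_t|_B]$.
\end{proof}

Next we show that connection probabilities can be recovered from a single graph, by
a rule that does not depend on the model.

\begin{lem}\label{lem:decode}
There is a Borel map $D:\cG\to[0,1]^{\binom{\N}{2}}$, commuting with permutations,
with the following property. If $P$ is a graphon array and, given $P$, the graph
$X$ has independent edges with probabilities $P^{ij}$, then $D(X)=P$ almost surely.
\end{lem}

\begin{proof}
Let $x\in\cG$ and $n>k>\max(i,j)$. For a $\pi(x)$-random graph, let
$D^{ij}_{k,n}(x)$ be the conditional probability that $ij$ is present, given that
all other pairs within $\{i,j\}\cup\{k,\dots,n\}$ agree with $x$. Use the
convention $0/0=0$, and set
\[
 D^{ij}(x)=\limsup_{k\to\infty}\,\limsup_{n\to\infty}D^{ij}_{k,n}(x).
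\]
This map is Borel and commutes with permutations. To prove the claim we may take
$P^{ij}=U(\theta_i,\theta_j)$ and condition on $U$, so that $\pi(X)=[U]$ is
deterministic. Apply Lemma~\ref{lem:key} with $A^{\{i\}}=\theta_i$,
$A^{ij}=C^{ij}=X^{ij}$, the other entries trivial, and $R=\{k,k+1,\dots\}$. It
shows that $U(\theta_i,\theta_j)$ is the conditional probability of $ij$ given the
other pairs within $\{i,j\}\cup R$. By martingale convergence this equals
$\lim_nD^{ij}_{k,n}(X)$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Extend $X$ to an exchangeable process with vertex set $\mathbb Z$. The extension is
a relabeled copy of $X$, so it is Markov if $X$ is. Put
\[
 R=\{0,-1,-2,\dots\},\qquad G=X|_R,\qquad V^i=(X^{ir})_{r\in R}\quad(i\in\N).
\]
We apply Lemma~\ref{lem:key} to the array $A$ of edge paths.

First take $C=A$. The case $J=\{i\}$ shows that the $V^i$ are conditionally i.i.d.\
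given $G$. Now take $J=\{i,j\}$, once with $R$ and once with $\N\setminus J$ in its
place. We find that $\Lambda^{ij}$ is the conditional law of $X^{ij}$ given all
other edges of the extended process, and also given $(G,V^i,V^j)$. So, given $G$ and
all the $V^i$, the edges in $\N$ are independent with laws $\Lambda^{ij}$. The same
is then true given $\Lambda$.

By exchangeability, $P^{ij}_t=w(G,V^i,V^j)$ for a single function $w$ that is
symmetric in its last two arguments. In law we may write $V^i=v(G,\theta_i)$. Thus
$P_t$ is a graphon array and $X_t$ is the corresponding random graph, so they have
the same limit. Taking $C$ to be $X_{\le t}$, $X_{\ge t}$ or $X_t$ in
Lemma~\ref{lem:key} shows that $\Lambda_{\le t}$, $\Lambda_{\ge t}$ and $P_t$ are
functions of $X_{\le t}$, $X_{\ge t}$ and $X_t$, respectively.

Suppose now that $X$ is Markov. By Corollary~\ref{cor:restriction}, so are $G$,
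$(G,V^i)$ and $(G,V^i,V^j,X^{ij})$. Conditional independence of past and future
given the present survives further conditioning on a function of the past and a
function of the future. It therefore survives conditioning on the whole path of some
of the coordinates. So, given $G$, the process $V^i$ has the Markov property at each
fixed time. By Lemma~\ref{lem:key} with $C=(X_s,X_t)$, the pair $(V^i_s,V^i_t)$ is
conditionally independent of $G$ given $(G_s,G_t)$. This proves the statement about
the vertex processes.

In the same way, almost surely $\Lambda^{ij}$ has the Markov property at all
rational times. Fix such a law, an arbitrary time $s$, and an event $B$ that depends
on the path after some time $u>s$. For rational $q\in(s,u)$ we have
$\Lambda^{ij}(B\mid x_{\le q})=h_q(x_q)$ for some $h_q:\{0,1\}\to[0,1]$. Let
$q\downarrow s$ along a sequence on which $h_q$ converges, say to $h$.
Right-continuity gives $\Lambda^{ij}(B\mid x_{\le s})=h(x_s)$. This proves (a).

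The conditional law of $X_t$ given $\Lambda$ depends only on $P_t$. Hence, for a
bounded function $H$ of $\Lambda_{\ge t}$,
\[
 \EE[H\mid X_{\le t}]=\EE[H\mid X_t]=\EE[H\mid P_t].
\]
This proves (b), and (b) implies that $P$ is Markov.

Conversely, assume (a) and (b). The conditional law of $X_{\le t}$ given $\Lambda$
depends only on $\Lambda_{\le t}$, which is a function of $X_{\le t}$. With (b), this
shows that the conditional law of $\Lambda_{\ge t}$ given $X_{\le t}$ depends only on
$P_t$. By (a), the conditional law of $X_{\ge t}$ given $\Lambda$ and $X_{\le t}$ is
$\bigotimes_{ij}\Lambda^{ij}_{\ge t}(\,\cdot\mid x_t=X^{ij}_t)$. Averaging over
$\Lambda$ leaves a function of $(P_t,X_t)$, hence of $X_t$.
\end{proof}

\section{The Graph Limit Process}\label{sec:limit}

\emph{In this section $X$ is an exchangeable process in $\cG$ with cadlag paths.}
The facts below are essentially in \cite{Crane16,CK}. We include proofs because we
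need to control left limits and both directions of time.

\begin{prop}\label{prop:limit}
Almost surely, the graph limits of $X_t$ and $X_{t-}$ exist for all $t$, the path
$Y_t=\pi(X_t)$ is cadlag, and $Y_{t-}=\pi(X_{t-})$. For each $t$, the graph $X_t$
and the path $Y$ are conditionally independent given $Y_t$.
\end{prop}

\begin{proof}
Condition on the exchangeable $\sigma$-algebra of the array of edge paths. The
conditional law $\Theta$ is exchangeable and ergodic \cite{Aldous,Kal}. Under
$\Theta$, the averages of a bounded function of finitely many edge paths, taken over
all injections of its vertices into $[n]$, converge almost surely to its mean.

Fix a graph $F$ on $[v]$, a time $T$ and $\eta>0$. The path $X|_{[v]}$ has finitely
many jumps on bounded intervals. So for each $t$, the probability of a jump in
$(t-\delta,t)\cup(t,t+\delta)$ tends to $0$ with $\delta$. By compactness there are
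times $0=t_0<\dots<t_N=T$ such that a jump in any given $(t_l,t_{l+1})$ has
$\Theta$-probability less than $\eta$. For $t\in[t_l,t_{l+1})$, the indicators of
$F\subset X_t$ and $F\subset X_{t_l}$ agree unless there is such a jump. Apply the
law of large numbers to the finitely many events that concern the times $t_l$ and the
intervals between them. It shows that the density of $F$ in $X_t|_{[n]}$ is
eventually within $3\eta$ of $\Theta(F\subset X_t)$, uniformly in $t\le T$.

Thus the densities converge locally uniformly in time, and the convergence passes to
left limits. This proves the first assertion. It also shows that $Y$ is a function of
$\Theta$, with $\rho_F(Y_t)=\Theta(F\subset X_t)$. These probabilities determine the
law of $X_t$ under $\Theta$, and the second assertion follows.
\end{proof}

\begin{cor}\label{cor:immersion}
If $X$ is Markov, then so is $Y$. Moreover, for $S\le t\le T$, the conditional law of
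$X_{[S,t]}$ given $Y_{[S,T]}$ depends only on $Y_{[S,t]}$, and that of $X_{[t,T]}$
depends only on $Y_{[t,T]}$.
\end{cor}

\begin{proof}
For a bounded function $H$ of $Y_{\ge t}$, the Markov property and
Proposition~\ref{prop:limit} give
$\EE[H\mid X_{\le t}]=\EE[H\mid X_t]=\EE[H\mid Y_t]$. So $X_{\le t}$ and
$Y_{\ge t}$ are conditionally independent given $Y_t$. The same holds with past and
future interchanged. Since $Y_s$ is a function of $X_s$, the claims follow.
\end{proof}

\section{Bounded Variation of the Connection Probabilities}\label{sec:bv}

Theorem~\ref{thm:bv} rests on two facts about two-state chains.

\begin{lem}\label{lem:necessary}
If a time-inhomogeneous Markov chain $x$ on $\{0,1\}$ has cadlag paths, then
$p_t=\PP(x_t=1)$ has locally bounded variation.
\end{lem}

\begin{proof}
Fix $t$. Almost every path is constant on some open interval immediately to the right
of $t$. So there are such an interval $I$ and a state $a$ for which
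$c=\PP(x\equiv a\text{ on }I)>0$. For $s_0<\dots<s_n$ in $I$, put
$q_l=\PP(x_{s_{l+1}}\ne a\mid x_{s_l}=a)$. The Markov property gives
$c\le\prod(1-q_l)$, so $\sum q_l\le\log(1/c)$. From $s_l$ to $s_{l+1}$, the
probability of state $a$ decreases by at most $q_l$. Hence $p$ has variation at most
$1+2\log(1/c)$ on $I$. The same argument applies to the left of any $t>0$, and
compactness completes the proof.
\end{proof}

\begin{lem}\label{lem:chain}
To each cadlag path $p$ in $[0,1]$ of locally bounded variation one can assign the
law $M_p$ of a cadlag Markov chain on $\{0,1\}$ with $M_p(x_t=1)=p_t$. The assignment
is Borel, it commutes with time shifts, and the restriction of $M_p$ to $[s,t]$
depends only on $p_{[s,t]}$.
\end{lem}

\begin{proof}
For $a,b,\lambda\in[0,1]$, let $Q(a,b,\lambda)$ be the $2\times2$ matrix with unit row
sums whose $(x,1)$ entry is $b+\lambda(x-a)$. It carries the Bernoulli$(a)$ law to the
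Bernoulli$(b)$ law, and
\[
 Q(a,b,\lambda)\,Q(b,c,\lambda')=Q(a,c,\lambda\lambda').
\]
It is stochastic exactly when $\lambda a\le b$ and $\lambda(1-a)\le1-b$. Let
$\lambda(a,b)$ be the largest such $\lambda\in[0,1]$. This function is upper
semicontinuous, and $\lambda(a,b)\lambda(b,c)\le\lambda(a,c)$. With
$\lambda=\lambda(a,b)$ and a Bernoulli$(a)$ start, the state changes with probability
$|b-a|$.

Define
\[
 \lambda_{s,t}=\inf\prod_l\lambda(p_{s_l},p_{s_{l+1}}),
\]
the infimum being over finite partitions of $[s,t]$. The products decrease under
refinement, so $\lambda_{r,s}\lambda_{s,t}=\lambda_{r,t}$. The stochastic matrices
$Q(p_s,p_t,\lambda_{s,t})$ therefore define a Markov chain with marginals $p_t$.
Passing to the limit along partitions shows that $\PP(x_s\ne x_t)$ is at most the
variation of $p$ on $[s,t]$. So the chain is right-continuous in probability, and its
expected number of changes along the rationals is finite on bounded intervals. It thus
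has a cadlag version, whose law is $M_p$.

By upper semicontinuity and the right-continuity of $p$, partitions with rational
interior points suffice in the infimum. This gives measurability. The remaining
properties follow from the definition of $\lambda_{s,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
The first assertion follows from Theorem~\ref{thm:structure}(a) and
Lemma~\ref{lem:necessary}.

For the converse, given $P$, let the paths $X^{ij}$ be independent with laws
$M_{P^{ij}}$. Then $X$ is exchangeable and cadlag. By Lemma~\ref{lem:decode},
$P_t=D(X_t)$ almost surely for each $t$. By Theorem~\ref{thm:structure} and the same
lemma, the connection probabilities of $X$ also equal $D(X_t)$. Both processes are
cadlag, so they coincide.

The conditional law of $X_{\le s}$ given $P$ depends only on $P_{\le s}$. Hence, given
$(P_{\le s},X_{\le s})$, the future of $X$ can be generated in two steps. First draw the
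future of $P$ from its conditional law given $P_s=D(X_s)$. Then run the edges
independently, with laws $M_{P^{ij}_{s+\cdot}}(\,\cdot\mid x_0=X^{ij}_s)$. This recipe
uses only $X_s$, so $X$ is Markov. If $P$ is homogeneous, the recipe does not depend on
$s$ and commutes with permutations. It is defined for every starting graph if we keep an
edge constant whenever its conditional law is undefined. So $X$ is homogeneous.
\end{proof}

\section{Construction of Processes with Prescribed Densities}\label{sec:construction}

We now prove Theorem~\ref{thm:universal}. The limit will be a disjoint union of a main
part and a sequence of small correcting parts. The main part follows $W$ approximately.
The correcting parts remove the error and record the state of $Z$. Each part moves with
locally bounded variation, so Theorem~\ref{thm:bv} will supply the edges.

\subsection{The play operator}

\begin{lem}\label{lem:play}
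Let $w>0$. To each cadlag $f:[0,\infty)\to\R$ and each $g_0$ with $|g_0-f_0|\le w$ one
can assign, in a Borel way, a cadlag path $g=B_w(g_0,f)$ starting at $g_0$, such that:
\begin{enumerate}
\item[(a)] $|g_t-f_t|\le w$, and $g$ stays in every closed interval that contains $g_0$
and the range of $f$;
\item[(b)] $g_{s+\cdot}=B_w(g_s,f_{s+\cdot})$ for every $s$;
\item[(c)] if $g'=B_w(g_0',f')$, then
$|g_t-g'_t|\le\max\{|g_0-g_0'|,\ \sup_{s\le t}|f_s-f'_s|\}$;
\item[(d)] $g$ has locally bounded variation, and is continuous if $f$ is.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is a step path, let $g$ change only at the jumps of $f$, where $g_t$ is the median
of $f_t-w$, $g_{t-}$ and $f_t+w$. Properties (a)--(c) hold by induction over the jumps.
A cadlag path is a locally uniform limit of step paths, which can be chosen measurably,
with values in its range, and equal to it at $0$ and at any given time $s$. So (c)
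extends the definition to all cadlag paths, and (a)--(c) persist.

For a step path, an upward move puts $g$ at $f-w$ and a downward move puts it at $f+w$.
Hence $g$ is monotone on any interval on which $f$ oscillates by less than $2w$. This
passes to uniform limits. A bounded time interval is a finite union of intervals $[s,t)$
on which $f$ oscillates by less than $w$, so $g$ has locally bounded variation. Finally,
comparison with a constant path in (b) and (c) gives
$|g_t-g_s|\le\sup_{s\le u\le t}|f_u-f_s|$.
\end{proof}

We abbreviate $B_w(f_0,f)$ to $B_w(f)$.

\subsection{Graphons with adjustable densities}
A \emph{block graphon} is given by a finite or countable partition of $[0,1]$ into
intervals, the \emph{blocks}, and a symmetric matrix of values. Call it \emph{legible} if
the blocks have distinct masses, the diagonal entries are $1$, and all other entries are
less than $1$.

If $U$ is legible, the array $P^{ij}=U(\theta_i,\theta_j)$ almost surely reveals both the
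matrix and the block of every vertex. Indeed, $i$ and $j$ share a block exactly when
$P^{ij}=1$, and each block is identified by its frequency. By Lemma~\ref{lem:decode}, the
class $[U]$ therefore determines the matrix.

Write $\bigoplus_n a_nU_n$ for the graphon in which copies of the $U_n$ occupy disjoint
intervals of masses $a_n$, with value $0$ between different copies. For connected $F$ with
$v(F)\ge2$,
\begin{equation}\label{eq:additive}
 \rho_F\Big(\bigoplus_n a_nU_n\Big)=\sum_n a_n^{v(F)}\rho_F(U_n).
\end{equation}

The next lemma adapts the argument of \cite{ELS}.

\begin{lem}\label{lem:gadget}
For every $M\ge2$ there are $\kappa>0$, $\gamma\in[0,1]^{\cC_M}$, and legible graphons
$H(u)$, $u\in[-\kappa,\kappa]^{\cC_M}$, such that
\[
 \rho_F(H(u))=\gamma_F+u_F\qquad\text{for all }F\in\cC_M .
\]
The $H(u)$ have a common finite set of blocks, and their entries are smooth in $u$. The
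block masses can be chosen outside any given countable set.
\end{lem}

\begin{proof}
List $\cC_M$ as $F_1,\dots,F_N$ in nondecreasing order of $v+e$. Every homomorphism
$F_i\to F_j$ factors through its image, which belongs to $\cC_M$. Therefore
\[
 \hom(F_i,F_j)=\sum_k
 \frac{\operatorname{sur}(F_i,F_k)\operatorname{inj}(F_k,F_j)}{\operatorname{aut}(F_k)},
\]
where $\operatorname{sur}$ counts homomorphisms that are surjective on vertices and edges,
and $\operatorname{inj}$ counts injective ones. The matrices $\operatorname{sur}$ and
$\operatorname{inj}$ are triangular with nonzero diagonals. So the matrix $\hom$ is
nonsingular.

Let $\nu=\sum_jv(F_j)$. Take one block of mass $1/\nu$ for each vertex of the disjoint
union of the $F_j$. For $x\in[0,1]^N$, put the value $x_j$ on the edges of $F_j$ and $0$
elsewhere. The density of $F_i$ in this graphon is
\[
 \nu^{-v(F_i)}\sum_j x_j^{e(F_i)}\hom(F_i,F_j).
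\]
At $x=(\frac12,\dots,\frac12)$, the Jacobian of these $N$ polynomials is the matrix $\hom$
with its rows multiplied by positive numbers. It is thus nonsingular.

Now split each block into finitely many blocks of mass at most $\delta$, with all masses
distinct and outside the given countable set. Change the value to $1$ on the new diagonal
blocks. This alters the graphon on a set of measure at most $\delta$. By
\eqref{eq:counting}, the polynomials change by $O(\delta)$ uniformly on $[0,1]^N$. Their
degrees are bounded, so their derivatives also change by $O(\delta)$. For small $\delta$
the Jacobian is still nonsingular, and the inverse function theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

\emph{Step 1: the constants.}
For $n\ge1$ put $\varepsilon_n=2^{-n}\varepsilon$, and let $H_n,\kappa_n,\gamma^n$ be given
by Lemma~\ref{lem:gadget} with $M=m+n$. Choose them in turn, so that all block masses are
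distinct after those of $H_n$ have been multiplied by $\varepsilon_n$. Set
\[
 c_F=\sum_{n\ge1}\varepsilon_n^{v(F)}\gamma^n_F\in[0,\varepsilon^{v(F)}],
 \qquad F\in\cC_m.
\]
Choose positive numbers $w_0>w_1>\cdots$ tending to $0$, and $\eta\in(0,1)$, such that
\begin{equation}\label{eq:widths}
 2w_{n-1}\le\kappa_n\varepsilon_n^m\quad(n\ge1),
 \qquad 5\eta\binom m2\le w_0 .
\end{equation}
Nothing so far depends on $Z$ or $h$.

\smallskip
\emph{Step 2: labeled approximations.}
We may assume that there is a map $\Phi$ from $E$ into graphons, continuous for the cut
norm, with
\begin{equation}\label{eq:Phi}
 \dcut([\Phi(z)],h(z))\le\eta\qquad\text{for all }z\in E .
\end{equation}
Under the hypothesis of the last sentence of the theorem, this is given. In general, choose
graphons $U_1,\dots,U_k$ such that every point of $\cW$ is within $\eta/2$ of one of their
classes. Let $J_0$ be the first index within $\eta/2$ of $W_0$. Keep the index until the
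distance from $[U_J]$ to $W_t$ or to $W_{t-}$ is at least $\eta$. At that time reset it to the
first index within $\eta/2$ of $W_t$, and continue in the same way.

Between resets $W$ oscillates by at least $\eta/2$, so there are finitely many resets in
bounded time. The pair $(Z,J)$ is adapted to $Z$. It is a time-homogeneous cadlag Markov
process in the compact space $\{(z,j):\dcut([U_j],h(z))\le\eta\}$. We replace $Z$ by this pair
and put $\Phi(z,j)=U_j$.

\smallskip
\emph{Step 3: the main part.}
Averaging over the rectangles of an interval partition contracts the cut norm. For each fixed
graphon, the averages converge in $L^1$ as the mesh tends to $0$. Since $\Phi(E)$ is compact,
there is a finite partition of mesh at most $\eta$ such that every $\Phi(z)$ is within $\eta$ of
its average in cut norm. We choose the interval lengths so that, after multiplication by
$1-\varepsilon$, they differ from each other and from the masses in Step~1.

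For distinct blocks $\alpha,\beta$, let $\phi^{\alpha\beta}(z)$ be $1-\eta$ times the average of
$\Phi(z)$ over $\alpha\times\beta$. It is continuous in $z$. For a symmetric family
$b=(b^{\alpha\beta})$ with values in $[0,1-\eta]$, let $U(b)$ be the legible graphon with these
off-diagonal entries. Suppose that
\begin{equation}\label{eq:b}
 |b^{\alpha\beta}-\phi^{\alpha\beta}(z)|\le\eta\qquad\text{for all }\alpha\ne\beta .
\end{equation}
Then $\dcut([U(b)],h(z))\le5\eta$. Indeed, an error of at most $\eta$ comes from each of
\eqref{eq:Phi}, the averaging, the factor $1-\eta$, the diagonal blocks, and \eqref{eq:b}. By
\eqref{eq:counting} and \eqref{eq:widths}, the continuous functions
\[
 r_F(z,b)=(1-\varepsilon)^{v(F)}\big[\rho_F(h(z))-\rho_F(U(b))\big],\qquad F\in\cC_m,
\]
then satisfy $|r_F|\le w_0$.

\smallskip
\emph{Step 4: the state space.}
Let $\psi_1,\psi_2,\dots$ be continuous functions from $E$ to $[0,1]$ that separate points, with
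each function repeated infinitely often. Let $\Xi$ be the set of all $\xi=(z,b,a,q)$ such that
$z\in E$, the family $b$ has values in $[0,1-\eta]$ and satisfies \eqref{eq:b}, and
\[
 |a^n_F-r_F(z,b)|\le w_n,\qquad q^n\in[0,1],\qquad |q^n-\psi_n(z)|\le1/n
\]
for all $n\ge1$ and $F\in\cC_m$. It is compact in the product topology. Put $a^0_F=0$, and
define $u^n=u^n(\xi)\in\R^{\cC_{m+n}}$ by
\[
 u^n_F=
 \begin{cases}
 \varepsilon_n^{-v(F)}\,(a^n_F-a^{n-1}_F)&\text{if }F\in\cC_m,\\
 \kappa_nq^n&\text{if $F$ is the complete graph }K_{m+n},\\
 0&\text{otherwise.}
 \end{cases}
\]
Since $|a^n_F-a^{n-1}_F|\le2w_{n-1}$, \eqref{eq:widths} gives $|u^n_F|\le\kappa_n$. So we may
define
\[
 \Gamma(\xi)=(1-\varepsilon)U(b)\ \oplus\ \bigoplus_{n\ge1}\varepsilon_nH_n(u^n).
\]
This is a legible graphon whose blocks do not depend on $\xi$.

Let $F\in\cC_m$. By \eqref{eq:additive} and Lemma~\ref{lem:gadget},
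\[
 \rho_F(\Gamma(\xi))=(1-\varepsilon)^{v(F)}\rho_F(U(b))+c_F+\sum_{n\ge1}(a^n_F-a^{n-1}_F).
\]
The series telescopes to $r_F(z,b)$. Hence
\begin{equation}\label{eq:exact}
 \rho_F(\Gamma(\xi))=(1-\varepsilon)^{v(F)}\rho_F(h(z))+c_F .
\end{equation}

The matrix of $\Gamma(\xi)$ determines $b$ and every $u^n$, hence $a$ and $q$. It also determines
$z$, because each $\psi_l(z)$ is the limit of a fixed subsequence of $(q^n)$. The entries of the
matrix are continuous in $\xi$, so $\Gamma$ is continuous into $L^1$. By legibility and
compactness, $\xi\mapsto[\Gamma(\xi)]$ is a homeomorphism from $\Xi$ onto a compact subset of
$\cW$.

\smallskip
\emph{Step 5: the dynamics.}
Define $\xi_t=(Z_t,b_t,a_t,q_t)$ by
\[
 b^{\alpha\beta}=B_\eta\big(\phi^{\alpha\beta}(Z)\big),\qquad
 a^n_F=B_{w_n}\big(r_F(Z,b)\big),\qquad
 q^n=B_{1/n}\big(\psi_n(Z)\big).
\]
By Lemma~\ref{lem:play}(a) and (c), this is a cadlag process in $\Xi$, adapted to $Z$. By (b),
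the path $\xi_{s+\cdot}$ is a fixed function of $\xi_s$ and $Z_{s+\cdot}$. So $\xi$ is a
time-homogeneous Markov process, and the same rule defines it from any starting point in $\Xi$.
By (d), each coordinate of $b$, $a$ and $q$ has locally bounded variation. Every entry of
$\Gamma(\xi_t)$ is a smooth function of finitely many of these coordinates, so it too has
locally bounded variation.

Take the $\theta_i$ independent of $Z$, and put
\[
 P^{ij}_t=\Gamma(\xi_t)(\theta_i,\theta_j).
\]
This is an exchangeable process of graphon arrays. By legibility, $P_t$ determines $\xi_t$ and the
block of each vertex, through a Borel rule that commutes with permutations. These data determine
$P_t$ in turn, and the blocks of the vertices are constant in time and independent of $\xi$. Hence
$P$ is a homogeneous Markov process; from arrays on which the rule fails, we let it stay constant.
Theorem~\ref{thm:bv} now gives a homogeneous exchangeable Markov process $X$ with cadlag paths and
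connection probabilities $P$. Its limit is
\[
 Y_t=[\Gamma(\xi_t)].
\]
This identity holds almost surely for each $t$, and hence for all $t$ at once, since both sides are
cadlag.

\smallskip
\emph{Step 6: the properties of $Y$.}
Assertion (i) is \eqref{eq:exact}, and (iii) follows from the homeomorphism in Step~4. For (ii),
let $F$ be connected with $v(F)>m$. If $m+n>v(F)$, then $u^n_F=0$, so the density of $F$ in
$H_n(u^n)$ is constant. By \eqref{eq:additive}, $\rho_F(Y_t)$ is therefore a constant plus a
polynomial in finitely many entries of $\Gamma(\xi_t)$. It thus has locally bounded variation.

Finally, suppose that $Z$ is a Feller diffusion and that $\Phi$ is given, so that $Z$ was not
enlarged in Step~2. Then $\xi$ has continuous paths, by Lemma~\ref{lem:play}(d). The law of $Z$ on
$C([0,\infty),E)$ is weakly continuous in its starting point \cite[Theorem 4.2.5]{EK}. By
Lemma~\ref{lem:play}(c), $\xi_t$ is a continuous function of $\xi_0$ and the path of $Z$. Hence
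$\xi$ is a Feller diffusion on $\Xi$, and so is its homeomorphic image $Y$. \qed

\section{Time Reversal}\label{sec:reversal}

The idea is to compare forward and backward stochastic integrals of $g(X)$. They cancel when $g$
depends on finitely many edges, because $g(X)$ is then a step path. Stochastic integrals pass to
bounded pointwise limits, so the cancellation extends to functions of the graph limit.

\begin{proof}[Proof of Theorem~\ref{thm:reversal}]
Shift time so that $S=0$, and write $\zeta_t=f(Y_t)$ and $\hat\zeta_u=\zeta_{T-u}$. A change of
measure whose density is a function of $Y_{[0,T]}$ leaves the conditional law of $X$ given
$Y_{[0,T]}$ unchanged. So the conditional independence statements of
Corollary~\ref{cor:immersion} hold under the measure in question, as do the almost sure statements
of Proposition~\ref{prop:limit}.

Consequently, for every integrable function $H$ of $Y_{[0,T]}$,
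\[
 \EE[H\mid X_{[0,t]}]=\EE[H\mid Y_{[0,t]}],\qquad
 \EE[H\mid X_{[t,T]}]=\EE[H\mid Y_{[t,T]}].
\]
These identities extend to the augmented filtrations by reverse martingale convergence. Thus
martingales of the forward or backward filtration of $Y$ remain martingales in the corresponding
filtration of $X$. It follows that $\zeta$ is a continuous semimartingale for the forward filtration
of $X$, and $\hat\zeta$ is one for the backward filtration.

The processes $t\mapsto X_{t-}$ and $u\mapsto X_{T-u}$ are left-continuous and adapted to these
respective filtrations, so they are predictable. For bounded Borel $g:\cG\to\R$ we may therefore
define
\[
 I(g)=\int_0^Tg(X_{t-})\,d\zeta_t+\int_0^Tg(X_{T-u})\,d\hat\zeta_u .
\]
Suppose that $g(X_t)$ is cadlag with left limits $g(X_{t-})$. Then both integrals are limits in
probability of Riemann sums, along deterministic partitions $(t_l)$ of $[0,T]$ with mesh tending to
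$0$. The first sum evaluates $g(X)$ at left endpoints and the second at right endpoints. Hence
\begin{equation}\label{eq:bracket}
 I(g)=-\lim\sum_l\big(g(X_{t_{l+1}})-g(X_{t_l})\big)\big(\zeta_{t_{l+1}}-\zeta_{t_l}\big).
\end{equation}

If $g$ depends on finitely many edges, then $g(X)$ is a step path with finitely many jumps. Since
$\zeta$ is continuous, \eqref{eq:bracket} gives $I(g)=0$. By the dominated convergence theorem for
stochastic integrals \cite{Protter}, the vector space of bounded Borel $g$ with $I(g)=0$ almost
surely is closed under bounded pointwise convergence. By the monotone class theorem, it contains
every bounded Borel function on $\cG$.

Now take $g=f\circ\pi$. By Proposition~\ref{prop:limit} and the continuity of $f$ and $\zeta$,
almost surely $g(X_t)=\zeta_t$ and $g(X_{t-})=f(Y_{t-})=\zeta_t$ for all $t$. So \eqref{eq:bracket}
applies and gives
\[
 0=I(g)=-[\zeta]_T .
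\]
A continuous semimartingale with zero quadratic variation has bounded variation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reversible}]
Let $L$ be the generator of $Y$, and let $f$ be in its domain, extended continuously to $\cW$. Then
\[
 N_t=f(Y_t)-f(Y_0)-\int_0^tLf(Y_s)\,ds
\]
is a continuous martingale. By reversibility, $f(Y)$ is a two-sided semimartingale for $Y$ on every
$[0,T]$. Theorem~\ref{thm:reversal} shows that $N$ has locally bounded variation, so $N=0$. Thus
\[
 \Delta(t):=\EE\big[(f(Y_t)-f(Y_0))^2\big]\le t^2\,\Vert Lf\Vert_\infty^2 .
\]
The semigroup of $Y$ is self-adjoint in $L^2$ of the stationary law. By the spectral theorem,
$\Delta(t)=2\int_{[0,\infty)}(1-e^{-\lambda t})\,\mu_f(d\lambda)$ for a finite measure $\mu_f$. So
$\Delta$ is concave, nonnegative and $o(t)$ at $0$, and therefore vanishes identically. The domain of
$L$ is dense in the continuous functions, so $Y_t=Y_0$ almost surely for every $t$. Continuity of the
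paths completes the proof.
\end{proof}

\end{document}
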